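\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{con}[subsection]{Conjecture}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{prob}[subsection]{Problem}
\newtheorem{notation}[subsection]{Notation}

\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\1{\mathbf 1}
\newcommand\qi{\mathbf i}
\newcommand\qj{\mathbf j}
\newcommand\qk{\mathbf k}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\ph\varphi
\DeclareMathOperator\diag{diag}

\title{The Vámos cone is spectrahedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

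\begin{abstract}
The bases generating polynomial of the Vámos matroid is a hyperbolic quartic in eight variables. Brändén showed that none of its powers has a definite determinantal representation, and Kummer showed that a four-dimensional section of its hyperbolicity cone is spectrahedral. We prove that the whole cone is spectrahedral by giving an explicit linear matrix inequality of size $25$. By a second construction, we prove spectrahedrality for all the Vámos-like matroids that Amini and Brändén attached to graphs in their search for counterexamples to the Generalized Lax Conjecture. For a graph on $n$ vertices, our matrices have size $O(n^4)$. In both cases we divide the quartic by a suitable cubic and write the quotient as a sum of Schur complements that come from different representations of this cubic.
\end{abstract}

\maketitle


\section{Introduction}

All polynomials in this article have real coefficients. We write $\1$ for the all-ones vector, $[n]$ for $\{1,\ldots,n\}$ and $e_k$ for the $k$-th elementary symmetric polynomial. For a real vector or matrix $V$, the sum of the squares of its entries is denoted by $|V|^2$. A \emph{pencil} is a real symmetric matrix whose entries are linear forms.

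A homogeneous polynomial $h$ in $N$ variables is \emph{hyperbolic} (with respect to $\1$) if $h(\1)\ne0$ and $h(\xi+t\1)\in\R[t]$ has only real roots for each $\xi\in\R^N$. Its \emph{hyperbolicity cone} is the closure of the connected component of $\1$ in $\{h\ne0\}$. This is a convex cone \cite{gar}. It is called \emph{spectrahedral} if it is the set of points where some pencil is positive semidefinite.

The Generalized Lax Conjecture predicted that all hyperbolicity cones are spectrahedral. This holds in three variables \cite{hv}, for elementary symmetric polynomials \cite{bra2}, matching polynomials \cite{ami}, derivative relaxations of the positive semidefinite cone \cite{kum2}, mixed determinants \cite{sra} and strictly hyperbolic polynomials \cite{kn}. In September 2026, a counterexample of degree $16$ in $23$ variables was released \cite{ope}. None of these results decides the classical test case of the conjecture, which is the following.

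Consider $2n$ variables $x=(x_1,x_1',\ldots,x_n,x_n')$ and, for a simple graph $H$ on $[n]$, the quartic
\[h_H:=e_4(x)-\sum_{\{i,j\}\in E(H)}x_ix_i'x_jx_j'.\]
It is the bases generating polynomial of a matroid $V_H$ of rank four \cite[Section 6]{ab}. If $n=4$ and $\{3,4\}$ is the only non-edge, then $V_H$ is the \emph{Vámos matroid}, which is not representable over any field. In this case we call $h_H$ the \emph{Vámos polynomial}. Wagner and Wei \cite{ww} showed that it is hyperbolic, and we call its hyperbolicity cone the \emph{Vámos cone}. Brändén \cite{bra1} showed that none of its powers is the determinant of a pencil that is positive definite at $\1$. Kummer, Plaumann and Vinzant \cite{kpv} showed that their sums of squares relaxation of hyperbolicity cones fails to be exact in this example.

Burton, Vinzant and Youm \cite{bvy} extended the Vámos matroid to an infinite family and proved hyperbolicity for its next member. Amini and Brändén \cite{ab} then introduced the matroids $V_H$, which include this family, with the aim of identifying potential counterexamples to the Generalized Lax Conjecture. They proved that $h_H$ is always hyperbolic.

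The closest earlier result on the cones themselves is due to Kummer \cite{kum1}. By solving a semidefinite program, he found a pencil of size $7$ for the section of the Vámos cone by the four-dimensional space given by $x_i=x_i'$ for all $i$. To our knowledge, the question for the eight-dimensional cone has remained open. Results that assume a smooth boundary \cite{ns,kn} do not apply here, because each coordinate vector is a boundary point of multiplicity three. We prove the following:
\begin{enumerate}[(a)]
\item The Vámos cone is defined by an explicit pencil of size $25$ (Theorem \ref{vamos}).
\item For every graph $H$ on $n\ge3$ vertices, the hyperbolicity cone of $h_H$ is defined by an explicit pencil of size $O(n^4)$ (Theorem \ref{main}).
\end{enumerate}
In (b), the monomials $x_ix_i'x_jx_j'$ may even have arbitrary coefficients from the interval $[0,\frac43]$. The proofs can be checked by hand. They do not assume hyperbolicity and therefore also reprove it.

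Both constructions follow the same plan. We look for a cubic $g$ and split the quartic into summands $p$ such that each $p/g$ is a Schur complement in a pencil whose lower block describes the cone of $g$. Different summands need different lower blocks. We make no attempt to identify these blocks with each other and instead glue the pencils along a single diagonal entry. This produces extra factors in the determinant, as it must by Brändén's theorem, but these factors do not cut into the cone.

The gluing is explained in Section \ref{gluing}. In Section \ref{secvamos}, we split the Vámos polynomial into just two quaternionic determinants. For general graphs, we construct pencils for a family of cubics in Section \ref{cubics} and use them in Section \ref{graphs}. In Section \ref{outlook}, we discuss hypergraphs, for which we have no proof.


\section{Hyperbolic polynomials and pencils}

It will be convenient to work with a notion that certifies hyperbolicity and spectrahedrality at the same time.

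\begin{df}\label{dfrepresents}
Let $g$ be a homogeneous polynomial in $N$ variables with $g(\1)>0$ and let $M$ be a pencil in the same variables. We denote by $C(g)$ the connected component of $\1$ in $\{\xi\in\R^N\mid g(\xi)\ne0\}$ and set
\[P(M):=\{\xi\in\R^N\mid M(\xi)\succ0\}.\]
We say that $M$ \emph{represents} $g$ if $P(M)=C(g)$ and $g$ divides $\det M$.
\end{df}

The next two statements are standard.

\begin{prop}\label{consequence}
If $M$ represents $g$, then $g(\xi+t\eta)\in\R[t]$ has only real roots for all $\xi\in\R^N$ and $\eta\in C(g)$. In particular, $g$ is hyperbolic. Its hyperbolicity cone is $\{\xi\in\R^N\mid M(\xi)\succeq0\}$.
\end{prop}

\begin{proof}
Since $M(\eta)\succ0$, the polynomial $\det(M(\xi)+tM(\eta))$ is non-zero and has only real roots. The same then holds for its divisor $g(\xi+t\eta)$. If $M(\xi)\succeq0$, then $\xi+\ep\1\in P(M)$ for all $\ep>0$. Hence the closure of $C(g)=P(M)$ is as claimed.
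\end{proof}

\begin{lem}\label{component}
Let $g$ and $M$ be as in Definition \ref{dfrepresents} and suppose $M(\1)\succ0$. If $g$ has no zero in $P(M)$ and vanishes on the boundary of $P(M)$, then $P(M)=C(g)$.
\end{lem}

\begin{proof}
The set $P(M)$ is convex, contains $\1$ and is both open and closed in $\{g\ne0\}$.
\end{proof}

We will solve the following problem.

\begin{prob}\label{problem}
Let $H$ be a graph on $n\ge3$ vertices. Is there a pencil that represents $h_H$? In particular, is there one for the Vámos polynomial?
\end{prob}


\section{Gluing pencils along one entry}\label{gluing}

Writing rational functions as Schur complements of pencils, and adding such representations, is a classical technique from the theory of electrical networks; see Bessmertny\u{\i} \cite{bes}. Closely related arguments were used for hyperbolicity cones by Brändén \cite{bra2} and Sra \cite{sra}. We need a version that keeps track of the cone.

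\begin{df}\label{dfrealizable}
Let $g$ be homogeneous with $g(\1)>0$. We call a homogeneous polynomial $p$ \emph{realizable over $g$} if there are $k\ge1$ pencils $M_1,\ldots,M_k$, each of which represents $g$, column vectors $v_1,\ldots,v_k$ of linear forms and a linear form $\ell$ such that
\begin{equation}\label{realization}
\frac pg=\ell-\sum_{i=1}^kv_i^TM_i^{-1}v_i\qquad\text{on }C(g).
\end{equation}
\end{df}

\begin{rem}\label{convex}
Sums and positive multiples of polynomials that are realizable over $g$ are again realizable over $g$. For sums, add the identities \eqref{realization}. To multiply by $\lambda>0$, replace $\ell$ by $\lambda\ell$ and $v_i$ by $\sqrt\lambda v_i$.
\end{rem}

\begin{prop}\label{glue}
Suppose that $p$ is realizable over $g$ as in \eqref{realization} and that $p(\1)>0$. Then $p$ is represented by the pencil
\[L:=\begin{pmatrix}\ell&v_1^T&\cdots&v_k^T\\v_1&M_1&&\\\vdots&&\ddots&\\v_k&&&M_k\end{pmatrix},\]
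and $\det L=\frac pg\det M_1\dotsm\det M_k$.
\end{prop}

\begin{proof}
On $C(g)$, the Schur complement of the lower block of $L$ is $p/g$. This gives the formula for $\det L$ on an open set and therefore everywhere. Since $g$ divides $\det M_1$, it follows that $p$ divides $\det L$. We also get
\[P(L)=\{\xi\in C(g)\mid p(\xi)>0\},\]
and this set contains $\1$.

By Lemma \ref{component}, it remains to show that $p(\xi)=0$ for each boundary point $\xi$ of $P(L)$. Certainly $p(\xi)\ge0$. If $\xi\in C(g)$, then $p(\xi)=0$ because $\xi\notin P(L)$. Otherwise $\xi$ is a boundary point of $C(g)$, so that $g(\xi)=0$. On $C(g)$, all $M_i$ are positive definite, and hence $p\le\ell g$ by \eqref{realization}. By continuity, $p(\xi)\le0$.
\end{proof}


\section{A pencil for the Vámos cone}\label{secvamos}

In this section, $h$ is the Vámos polynomial. We call the sets $\{x_i,x_i'\}$ \emph{pairs} and put
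\[A:=\{x_1,x_2,x_1',x_2'\}\qquad\text{and}\qquad B:=\{x_3,x_3',x_4,x_4'\}.\]
For a set $S$ of variables, let $x^S$ be their product. For $\#S=4$, the coefficient of $x^S$ in $h$ is $0$ if $S$ is a union of two pairs and $S\ne B$, and it is $1$ otherwise.

We will use matrices over the quaternions $\HH=\R\oplus\R\qi\oplus\R\qj\oplus\R\qk$. These have been used before to produce hyperbolic polynomials \cite{ss,ks}. We first recall the facts we need \cite{asl}.

\begin{notation}
For a matrix $Q$ over $\HH$, let $Q^*$ be its conjugate transpose. Let $Q_\R$ be the real matrix obtained by replacing each entry $q$ by the $4\times4$ matrix of left multiplication by $q$. This operation respects sums and products, and $(Q^*)_\R=Q_\R^T$. For square $Q$, the number $\de(Q):=\sqrt{\det Q_\R}\ge0$ is the \emph{Study determinant}. It equals $|q|^2$ for a $1\times1$ matrix $q$, and for a block triangular matrix it is the product of its values on the diagonal blocks. It does not change if we permute rows or columns, add a left multiple of one row to another, or add a right multiple of one column to another.
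\end{notation}

The following is the Cauchy--Binet formula for the Moore determinant \cite[Proposition A.3(g)]{ss}, combined with the fact that the Moore determinant of a hermitian $Q$ has fourth power $\det Q_\R$ \cite{asl}.

\begin{prop}[Quaternionic Cauchy--Binet formula]\label{cb}
Let $Q$ be a matrix over $\HH$ with $d$ rows whose columns are indexed by the variables, and let $Q_S$ consist of the columns indexed by $S$. Then
\[\det\big((Q\diag(x)Q^*)_\R\big)=f_Q^4\qquad\text{where}\qquad f_Q:=\sum_{\#S=d}\de(Q_S)x^S.\]
\end{prop}

Set $\rho:=1/\sqrt2$. With the columns in the order $x_1,x_2,x_1',x_2',x_3,x_3',x_4,x_4'$, define
\begin{align*}
U&:=\begin{pmatrix}
\frac12&-\frac12&-\frac12&\frac12&\frac12&\frac12&0&0\\[2pt]
1&1&0&0&\frac\qi2+\rho\qk&-\frac\qi2+\rho\qk&\frac\qj2&-\frac\qj2\\[2pt]
0&0&1&1&\frac\qi2-\rho\qk&-\frac\qi2-\rho\qk&\frac\qj2&-\frac\qj2\\[2pt]
0&0&0&0&1&1&1&1
\end{pmatrix},\\[4pt]
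W&:=\begin{pmatrix}
0&0&0&0&\frac12&\frac12&0&0\\[2pt]
1&1&0&0&\frac\qi2+\rho\qk&-\frac\qi2+\rho\qk&\frac\qj2&-\frac\qj2\\[2pt]
0&0&1&1&\frac\qi2+\rho&-\frac\qi2+\rho&-\frac\qj2&\frac\qj2\\[2pt]
0&0&0&0&1&1&1&1
\end{pmatrix}.
\end{align*}
Let $U_0$ and $W_0$ arise from $U$ and $W$ by deleting the first row.

\begin{lem}\label{split}
We have $f_U+f_W=h$ and $f_{U_0}=f_{W_0}=g$, where
\[g:=(x_1+x_2)(x_1'+x_2')e_1(B)+(x_1+x_2+x_1'+x_2')e_2(B)+2e_3(B).\]
\end{lem}

\begin{proof}
In either matrix, we call the first three rows $\zeta$, $\al$ and $\be$. We begin with two reductions for the columns from $B$.

The difference of two distinct such columns has the form $(\Delta\zeta,\Delta\al,\Delta\be,0)^T$. By inspection, $|\Delta\al|=|\Delta\be|=1$ in both matrices. Moreover, $\Delta\zeta=0$ if the two columns form a pair and $\Delta\zeta=\pm\frac12$ if they do not.

Three such columns consist of a pair $u,u'$ and a further column $v$. Without changing $\de$, we can replace them by $u-u'$, $\frac12(u+u')-v$ and $v$. In any minor whose other columns come from $A$, we can then delete the last row and the column $v$. The two remaining columns are as follows, where $\ep=\pm1$ depends on $v$:
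\begin{equation}\label{triples}
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c|c}
\text{matrix}&\text{pair}&u-u'&\frac12(u+u')-v\\\hline
U&\{x_3,x_3'\}&(0,\qi,\qi)&(\frac12,\ \rho\qk-\frac\ep2\qj,\ -\rho\qk-\frac\ep2\qj)\\
U&\{x_4,x_4'\}&(0,\qj,\qj)&-(\frac12,\ \rho\qk+\frac\ep2\qi,\ -\rho\qk+\frac\ep2\qi)\\
W&\{x_3,x_3'\}&(0,\qi,\qi)&(\frac12,\ \rho\qk-\frac\ep2\qj,\ \rho+\frac\ep2\qj)\\
W&\{x_4,x_4'\}&(0,\qj,-\qj)&-(\frac12,\ \rho\qk+\frac\ep2\qi,\ \rho+\frac\ep2\qi)
\end{array}
\end{equation}

We now compute the coefficient of $x^S$ in $f_{U_0}$ and $f_{W_0}$ for $\#S=3$. If $\#(S\cap A)\ge2$, it is visibly the same as in $g$. If $\#(S\cap A)=1$, it is $|\Delta\al|^2$ or $|\Delta\be|^2$ and hence $1$. If $S\subseteq B$, we use the row $\al-\be$ in the first three cases of \eqref{triples} and the row $\al+\be$ in the last one. This gives $|2\rho\qk|^2$ in the first two cases and $|\rho\qk-\rho-\ep\qj|^2$ and $|\rho\qk+\rho+\ep\qi|^2$ in the last two. All these numbers equal $2$. Thus $f_{U_0}=f_{W_0}=g$.

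For $\#S=4$, we claim the following values. Their sums are the coefficients of $h$.
\[\renewcommand\arraystretch{1.2}
\begin{array}{c|l|l|c|c}
&S\cap A&S\cap B&\de(U_S)&\de(W_S)\\\hline
1&A&\emptyset&0&0\\
2&\text{three elements}&\text{one element}&1&0\\
3&\{x_1,x_2\}\text{ or }\{x_1',x_2'\}&\text{two elements}&1&0\\
4&\text{a pair}&\text{a pair}&0&0\\
5&\text{a pair}&\text{two elements, not a pair}&3/4&1/4\\
6&\{x_1,x_2'\}\text{ or }\{x_1',x_2\}&\text{a pair}&1&0\\
7&\{x_1,x_2'\}\text{ or }\{x_1',x_2\}&\text{two elements, not a pair}&3/4&1/4\\
8&\text{one element}&\text{three elements}&3/4&1/4\\
9&\emptyset&B&0&1
\end{array}\]

In lines 1--3, $W_S$ has two equal columns. In line 1, $U_S$ has a zero row. Line 2 follows since all maximal minors of the upper left $3\times4$ block of $U$ are $\pm1$. In line 3, $\de(U_S)$ is $|\Delta\be|^2$ or $|\Delta\al|^2$.

In lines 4--7, we have $\de(W_S)=|\Delta\zeta|^2$. In $U_S$, we use the rows $\al$ and $\be$ to clear the first entries of the two columns from $A$. In lines 4 and 5, this gives $\de(U_S)=|\Delta\zeta\pm\frac12(\Delta\al-\Delta\be)|^2$, which is $0$ and $|\frac12\pm\rho\qk|^2=\frac34$, respectively. In lines 6 and 7, it gives $\de(U_S)=|\Delta\zeta\pm\frac12(\Delta\al+\Delta\be)|^2$, which is $1$ and $\frac14|1\pm\qi\pm\qj|^2=\frac34$, respectively.

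In line 8, we eliminate the column from $A$ and use \eqref{triples}. For $W$, we are left with the row $\zeta$ and one of the rows $\al$, $\be$, which gives $\frac14$. For $U$, we are left with $\zeta\pm\frac12(\al-\be)$ and one of $\al$, $\be$, which gives $|\frac12\pm\rho\qk|^2=\frac34$.

In line 9, the rows of $U_B$ satisfy $\al-\be=4\rho\qk\zeta$, so that $\de(U_B)=0$. In $W_B$, taking the difference of the columns within each pair produces a block triangular matrix up to permutations, and
\[\de(W_B)=\de\begin{pmatrix}\qi&\qj\\\qi&-\qj\end{pmatrix}\de\begin{pmatrix}\frac12&0\\1&1\end{pmatrix}=4\cdot\frac14=1.\qedhere\]
\end{proof}

We can now write down the pencil. For $Q\in\{U,W\}$, delete the rows and columns with the numbers $2$, $3$ and $4$ from the $16\times16$ pencil $(Q\diag(x)Q^*)_\R$. The result has the form
\[\begin{pmatrix}\ell_Q&v_Q^T\\v_Q&M_Q\end{pmatrix}\qquad\text{with the $12\times12$ pencil}\qquad M_Q=(Q_0\diag(x)Q_0^*)_\R.\]

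\begin{thm}\label{vamos}
The Vámos cone is spectrahedral. More precisely, the pencil
\[L:=\begin{pmatrix}\ell_U+\ell_W&v_U^T&v_W^T\\v_U&M_U&0\\v_W&0&M_W\end{pmatrix}\]
of size $25$ represents the Vámos polynomial $h$, and $\det L=hg^7$ for the cubic $g$ from Lemma \ref{split}.
\end{thm}

\begin{proof}
Let $Q\in\{U,W\}$. By Proposition \ref{cb} and Lemma \ref{split}, we have $\det M_Q=g^4$. The matrix $M_Q(\1)$ is positive semidefinite and $g(\1)>0$, so that $M_Q(\1)\succ0$. By Lemma \ref{component}, $M_Q$ represents $g$.

The Schur complement of the lower $3\times3$ block in the hermitian matrix $Q\diag(x)Q^*$ is a hermitian $1\times1$ matrix, i.e., a real rational function $\sigma$. The Schur complement of $M_Q$ in $(Q\diag(x)Q^*)_\R$ is therefore $\sigma I_4$. Taking determinants yields $\sigma^4=f_Q^4/g^4$. Since $\sigma(\1)\ge0$ and $f_Q(\1)>0$, we get $\sigma=f_Q/g$. The first diagonal entry of $\sigma I_4$ now gives
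\[\frac{f_Q}g=\ell_Q-v_Q^TM_Q^{-1}v_Q.\]
We add these identities for $Q=U$ and $Q=W$, use $f_U+f_W=h$ and apply Propositions \ref{glue} and \ref{consequence}.
\end{proof}


\section{Pencils for a family of cubics}\label{cubics}

For an arbitrary graph, we will need many representations of one cubic, together with some control over their inverses. They will all come from the following lemma. The cubic in it is modeled on the determinant of a symmetric $3\times3$ matrix whose off-diagonal entries are two vectors and a matrix. Expressions of this kind are familiar from homogeneous cones, which are known to be spectrahedral \cite{chu}. What matters for us is formula \eqref{inverse}.

\begin{lem}\label{cubic}
Let $s,t,t',y$ be linear forms. Let $a$ and $b$ be column vectors of linear forms of lengths $k\ge1$ and $m\ge1$, and let $D$ be a $k\times m$ matrix of linear forms. Set
\begin{equation}\label{dfcubic}
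g:=s(tt'-y^2-|D|^2)-t|b|^2-t'|a|^2+2a^TDb.
\end{equation}
Suppose that $s$, $st-|a|^2$ and $g$ are positive at $\1$ and that $s$ does not divide $g$. Then $g$ is represented by a pencil $M$ of size
\[2+2km+k+m+k\binom m2+m\binom k2\]
such that the upper left $2\times2$ block of $M^{-1}$ is
\begin{equation}\label{inverse}
\frac1g\begin{pmatrix}st'-|b|^2&-sy\\-sy&st-|a|^2\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
Consider the rational functions
\[\ph:=t-\frac{|a|^2}s,\qquad\ph':=t'-\frac{|b|^2}s,\qquad f:=D-\frac{ab^T}s,\qquad\nu:=y^2+|f|^2.\]
Expanding gives
\begin{equation}\label{lorentz}
\ph\ph'-\nu=\frac gs.
\end{equation}
We identify $k\times m$ matrices with column vectors of length $km$ and define
\[K:=\begin{pmatrix}y&f^T\\f&-yI_{km}\end{pmatrix}\qquad\text{and}\qquad F:=\begin{pmatrix}\ph I&K\\K&\ph'I\end{pmatrix}.\]
Then
\begin{equation}\label{square}
K^2=\begin{pmatrix}\nu&0\\0&y^2I_{km}+ff^T\end{pmatrix}.
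\end{equation}
The eigenvalues of $K^2$ are thus $\nu$, counted twice, and $y^2$, counted $km-1$ times.

We first show that $F$ is a Schur complement of a pencil. Write a vector on which $F$ acts as $z=(\tau,V',\tau',V)$ with scalars $\tau,\tau'$ and $k\times m$ matrices $V',V$. Then
\begin{multline*}
z^TFz=\ph(\tau^2+|V'|^2)+\ph'(\tau'^2+|V|^2)\\+2y(\tau\tau'-\langle V',V\rangle)+2\tau\langle f,V\rangle+2\tau'\langle f,V'\rangle.
\end{multline*}
Let $F_0$ be the pencil obtained from $F$ by replacing $\ph,\ph',f$ by $t,t',D$. We get
\begin{align*}
s\,z^T(F_0-F)z={}&|a|^2(\tau^2+|V'|^2)+|b|^2(\tau'^2+|V|^2)+2\tau a^TVb+2\tau'a^TV'b\\
={}&|\tau a+Vb|^2+|\tau'b+V'^Ta|^2\\
&+\big(|b|^2|V|^2-|Vb|^2\big)+\big(|a|^2|V'|^2-|V'^Ta|^2\big).
\end{align*}
By Lagrange's identity, the first bracket equals
\[\sum_{j=1}^k\ \sum_{1\le l<l'\le m}(V_{jl}b_{l'}-V_{jl'}b_l)^2,\]
and the second one is likewise a sum of $m\binom k2$ squares. Altogether we have a sum of $r:=k+m+k\binom m2+m\binom k2$ squares of expressions that are bilinear in $z$ and $(a,b)$. Hence $F=F_0-E^TE/s$ for a matrix $E$ of linear forms with $r$ rows. In other words, $F$ is the Schur complement of $sI_r$ in the pencil
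\[M:=\begin{pmatrix}F_0&E^T\\E&sI_r\end{pmatrix}.\]

Next, we show that $P(M)=C(g)$. We have $M\succ0$ if and only if $s>0$, $\ph>0$ and $\ph\ph'I-K^2\succ0$. By \eqref{lorentz} and \eqref{square}, this means
\[P(M)=\{s>0,\ st-|a|^2>0,\ g>0\}.\]
In particular, $\1\in P(M)$. Since $\ph$ and $\ph'$ are positive on $P(M)$, the inequalities $|a|^2\le st$ and $|b|^2\le st'$ hold on its closure. Assume that $g>0$ at some boundary point. If $s=0$ at this point, then $a$ and $b$ vanish there and hence so does $g$. If $s>0$, then necessarily $\ph=0$ and hence $g=-s\nu\le0$. Both are contradictions, so Lemma \ref{component} applies.

To see that $g$ divides $\det M$, we compute
\[\det M=s^r\det(\ph\ph'I-K^2)=s^r\Big(\frac gs\Big)^2(\ph\ph'-y^2)^{km-1}.\]
As $s^2\ph\ph'$ is a polynomial, $g$ divides $s^{2km}\det M$. Since $g$ and $s$ are coprime, $g$ divides $\det M$.

Finally, the upper left block of $M^{-1}$ is
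\[F^{-1}=\begin{pmatrix}\ph'R&-KR\\-KR&\ph R\end{pmatrix}\qquad\text{where}\qquad R:=(\ph\ph'I-K^2)^{-1}.\]
By \eqref{lorentz} and \eqref{square}, the first unit vector is an eigenvector of $R$ with eigenvalue $s/g$. The principal submatrix of $F^{-1}$ belonging to $\tau$ and $\tau'$ is therefore \eqref{inverse}. We reorder the coordinates so that these two come first.
\end{proof}


\section{Pencils for all graphs}\label{graphs}

From now on, let $n\ge3$. We will treat a weighted version of the polynomials $h_H$.

\begin{notation}\label{coordinates}
For $i\in[n]$, set
\[w_i:=\frac{x_i+x_i'}2,\qquad y_i:=\frac{x_i-x_i'}2\qquad\text{and}\qquad p_i:=x_ix_i'=w_i^2-y_i^2.\]
At $x=\1$, all $w_i$ are $1$ and all $y_i$ are $0$. Let $w^{(i)}$ be the tuple $w=(w_1,\ldots,w_n)$ with $w_i$ omitted. For a family $c$ of real numbers $c_{ij}=c_{ji}$ ($i\ne j$), define
\[h_c:=e_4(x)+\sum_{i<j}(c_{ij}-1)p_ip_j.\]
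Thus $h_c=h_H$ if $c$ is $0$ on the edges and $1$ on the non-edges of $H$. The cubic of this section is
\[g:=3e_3(w)+\sum_{j=1}^np_je_1(w^{(j)}).\]
It does not depend on $c$. We write $g_i$ for the polynomial obtained from $g$ by setting $x_i=x_i'=0$. For $J\subseteq[n]\setminus\{i\}$, we set
\[\theta_{i,J}:=w_ig_i+p_i\Big(e_2(w^{(i)})+\frac12\sum_{j\in J}p_j\Big).\]
\end{notation}

Brändén's proof for the elementary symmetric polynomials \cite{bra2} rests on a decomposition with one summand for each variable. The $\theta_{i,J}$ play the corresponding role for pairs of variables, and the sets $J$ will encode the graph.

\begin{lem}\label{decomposition}
Suppose $0\le c_{ij}\le\frac43$ for all $i\ne j$. For $u\in[0,1]$, set $J_i(u):=\{j\ne i\mid\frac34c_{ij}>u\}$. Then
\[\frac34h_c=\sum_{i=1}^n\int_0^1\theta_{i,J_i(u)}\,du.\]
In particular, $h_c$ is a linear combination with positive coefficients of at most $n^2$ of the $\theta_{i,J}$. For $h_H$, at most $2n$ of them are needed.
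\end{lem}

\begin{proof}
The polynomial $e_4(x)$ is the coefficient of $t^4$ in $\prod_i(1+2w_it+p_it^2)$. Hence
\[h_c=16e_4(w)+4\sum_ip_ie_2(w^{(i)})+\sum_{i<j}c_{ij}p_ip_j.\]
Counting how often each monomial in the $w_i$ and $p_j$ occurs, we find
\[\sum_iw_ig_i=12e_4(w)+2\sum_jp_je_2(w^{(j)}).\]
The set of $u$ with $j\in J_i(u)$ has measure $\frac34c_{ij}$. The right hand side of the claim is therefore
\[12e_4(w)+3\sum_ip_ie_2(w^{(i)})+\sum_i\sum_{j\ne i}\frac38c_{ij}p_ip_j=\frac34h_c.\]
For fixed $i$, the sets $J_i(u)$ form a chain with at most $n$ members, and with at most two members if all $c_{ij}$ lie in $\{0,1\}$.
\end{proof}

The main point is now that $g$ can be brought into the form \eqref{dfcubic} in many ways. Once $i$ is fixed, there are two options for each of the other indices.

\begin{prop}\label{pieces}
Let $i\in[n]$ and $J\subseteq[n]\setminus\{i\}$. Then there is a pencil $M$ of size $O(n^3)$ that represents $g$ and satisfies
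\[\frac{\theta_{i,J}}g=w_i-v^TM^{-1}v\qquad\text{for}\qquad v:=(w_i,y_i,0,\ldots,0)^T.\]
In particular, $\theta_{i,J}$ is realizable over $g$.
\end{prop}

\begin{proof}
In this proof, $j$ runs through $[n]\setminus\{i\}$ unless stated otherwise. Set
\[s:=e_1(w^{(i)}),\qquad q:=e_2(w^{(i)}),\qquad t:=w_i+\frac s2,\qquad t':=w_i+s,\qquad y:=y_i.\]
From the definition of $g$ and the identity $sq=3e_3(w^{(i)})+\sum_jw_j^2(s-w_j)$, we obtain
\begin{equation}\label{expand}
g=sp_i+w_i\Big(3q+\sum_jp_j\Big)+g_i\qquad\text{and}\qquad g_i=s\Big(q-\sum_jy_j^2\Big)+\sum_jw_jy_j^2.
\end{equation}
Define linear forms $a_j$ and vectors $b_j,d_j$ of length one or two by
\begin{align*}
a_j&:=\frac{w_j}{\sqrt2},&b_j&:=y_j,&d_j&:=\frac{y_j}{\sqrt2}&&\text{if }j\notin J,\\
a_j&:=\frac{y_j}{\sqrt2},&b_j&:=\frac1{\sqrt2}\begin{pmatrix}w_j\\y_j\end{pmatrix},&d_j&:=\frac12\begin{pmatrix}y_j\\w_j\end{pmatrix}&&\text{if }j\in J.
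\end{align*}
In both cases,
\begin{equation}\label{both}
a_j^2+|b_j|^2=\frac{w_j^2}2+y_j^2,\qquad|d_j|^2=\frac{|b_j|^2}2\qquad\text{and}\qquad2a_jd_j^Tb_j=w_jy_j^2.
\end{equation}
Let $a$ and $b$ be obtained by stacking the $a_j$ and the $b_j$, and let $D$ be the block diagonal matrix with the blocks $d_j^T$. Its format is $k\times m$ with $k=n-1$ and $m\le2(n-1)$. Put
\[\al:=\frac{s^2}2-|a|^2\qquad\text{and}\qquad\be:=s^2-|b|^2.\]
Using $s^2=2q+\sum_jw_j^2$, we get
\begin{equation}\label{alphabeta}
\al=q+\frac12\sum_{j\in J}p_j\qquad\text{and}\qquad\al+\be=3q+\sum_jp_j.
\end{equation}
By \eqref{both}, the right hand side of \eqref{dfcubic} equals
\begin{multline*}
sp_i+w_i\Big(\frac32s^2-|a|^2-|b|^2\Big)+s\Big(\frac{s^2}2-|a|^2-|b|^2\Big)+\sum_jw_jy_j^2\\
=sp_i+w_i(\al+\be)+g_i,
\end{multline*}
and this is $g$ by \eqref{expand} and \eqref{alphabeta}.

We check the remaining hypotheses of Lemma \ref{cubic}. We have
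\[st-|a|^2=sw_i+\al\qquad\text{and}\qquad st'-|b|^2=sw_i+\be.\]
The polynomials $s$, $sw_i+\al$ and $g$ are positive at $\1$. Now set $w_i$ and one of the $y_j$ to $1$ and all other coordinates of $(w_1,y_1,\ldots,w_n,y_n)$ to $0$. At this point $s=0$ and $g=-1$. Hence $s$ does not divide $g$.

Let $M$ be the pencil from Lemma \ref{cubic}. By \eqref{inverse},
\begin{align*}
g\,v^TM^{-1}v&=w_i^2(sw_i+\be)-2sw_iy_i^2+y_i^2(sw_i+\al)\\
&=sw_ip_i+w_i^2\be+y_i^2\al.
\end{align*}
Subtracting this from $w_ig=sw_ip_i+w_i^2(\al+\be)+w_ig_i$ leaves $w_ig_i+p_i\al$, which is $\theta_{i,J}$ by \eqref{alphabeta}.
\end{proof}

We can now answer Problem \ref{problem} in full.

\begin{thm}\label{main}
Let $n\ge3$.
\begin{enumerate}[(a)]
\item For every graph $H$ on $[n]$, the polynomial $h_H$ is represented by a pencil of size $O(n^4)$.
\item If $0\le c_{ij}\le\frac43$ for all $i\ne j$, then $h_c$ is represented by a pencil of size $O(n^5)$.
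\end{enumerate}
In particular, all these polynomials are hyperbolic and their hyperbolicity cones are spectrahedral.
\end{thm}

\begin{proof}
By Lemma \ref{decomposition}, Proposition \ref{pieces} and Remark \ref{convex}, $h_c$ is realizable over $g$. The realization uses at most $n^2$ pencils of size $O(n^3)$, and at most $2n$ of them in the situation of (a). Since $h_c$ is non-zero and has nonnegative coefficients, we have $h_c(\1)>0$. Now apply Propositions \ref{glue} and \ref{consequence}.
\end{proof}

Recall that a polynomial $h$ is \emph{stable} if $h(\xi+t\eta)\in\R[t]$ is non-zero and has only real roots whenever $\xi$ is real and $\eta$ has positive entries. For $h_H$, the following is the theorem of Amini and Brändén \cite[Section 6]{ab} that $V_H$ has the half-plane property.

\begin{cor}
If $0\le c_{ij}\le\frac43$ for all $i\ne j$, then $h_c$ is stable.
\end{cor}

\begin{proof}
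Since $h_c$ is positive on the open positive orthant, this orthant is contained in $C(h_c)$. The claim follows from Theorem \ref{main} and Proposition \ref{consequence}.
\end{proof}


\section{A conjecture for hypergraphs}\label{outlook}

Amini and Brändén define $V_H$ more generally for every $d$-uniform hypergraph $H$ on $[n]$. It has rank $2d$, and its non-bases are the unions of $d$ pairs whose indices form a hyperedge. They show that the set of bases of $V_H$ is always the support of a homogeneous multi-affine stable polynomial \cite[Section 6]{ab}. For $d\ge3$, they do not claim that the bases generating polynomial itself is stable.

Proposition \ref{glue} works in every degree. Our proof of Lemma \ref{cubic}, however, uses that the matrix $F$ has a linear denominator, so that its polar part is a quadratic expression to which Lagrange's identity applies. We do not know a substitute for this step in higher degree. We nevertheless expect the following, of which Theorem \ref{main} is the case $d=2$.

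\begin{con}
Let $H$ be a $d$-uniform hypergraph on $n>d\ge2$ vertices. Then the set of bases of $V_H$ is the support of a homogeneous multi-affine stable polynomial whose hyperbolicity cone is spectrahedral.
\end{con}


\end{document}
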